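\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\done}{\hfill$\square$}

\begin{document}
\title{Interaction solutions for the mKP equation on ergodic backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular interaction solutions of the modified Kadomtsev--Petviashvili (mKP) equation are constructed on almost every bounded stationary ergodic background. The background may be quasi-periodic or random in both space variables, its amplitude is arbitrary, and no explicit wave function is needed. The solitons obey a convex dispersion relation determined by the statistics of the background. The admissible wave numbers are shown to leave only bounded gaps, and the constant in the bound is sharp. For any finite set of admissible wave numbers and any totally nonnegative data, a web of solitons and kinks is proved to exist for as long as the background does, and its pattern at infinity is determined. Soliton--cnoidal waves and resonant multi-solitons correspond to the periodic and constant cases.
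\end{abstract}

\maketitle

\section{Introduction}

A soliton usually travels through other waves, so exact solutions describing this interaction are of basic interest for integrable systems. Darboux transformations \cite{darb}, residual symmetries and the consistent tanh expansion (CTE) \cite{lou} give such solutions whenever the linear problem of the background can be solved in closed form. For a general background these methods give only formulas in terms of unknown wave functions. They do not show that the wave functions can be chosen so that the result has no poles, or that the result looks like a soliton.

We consider the modified Kadomtsev--Petviashvili (mKP) equation \cite{kd}
\begin{equation}\label{mkp}
u_t-\tfrac14u_{xxx}-\tfrac34w_y+\tfrac32u^2u_x+\tfrac32u_xw=0,\qquad u_y=w_x .
\end{equation}
Ren \cite{ren} used its residual symmetry and the CTE method to obtain one soliton on a cnoidal wave, and resonant solitons on a constant state. Further resonant solutions were studied in \cite{chang}, in the spirit of the description of KP solitons by total positivity \cite{kw}. KP solitons are also known on elliptic \cite{lz,kakei}, finite-gap \cite{nak} and decaying \cite{bppp,pomp} backgrounds. The closest work is that of Han, Huang, Li and Zhang \cite{han}. They construct Grassmannian mKP solitons on the cnoidal background, give a total nonnegativity condition for regularity, and describe the patterns. Their proofs rest on an explicit formula for Wronskians of Lam\'e functions.

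Here regularity and the pattern at infinity are obtained on an arbitrary bounded ergodic background, where no such formula exists. Several ideas are borrowed. The convex function below is the effective Hamiltonian of stochastic homogenization \cite{kv}. Stationary solutions are obtained by averaging, as in \cite{jr,dgr}, and extreme points are used to fix their slopes, as in \cite{cs}. The positivity of determinants goes back to Karlin and McGregor \cite{km}. The gradient bound of section 4 is a viscous analogue of the logarithmic velocity bound in \cite{kks}. Positive solutions of the heat operator were used to add solitons to small decaying backgrounds in \cite{pomp}.

Section 2 sets up the Wronskian transformations and states the main theorem. In section 3 the dispersion relation is derived, and wave functions with positive Wronskians are constructed at the initial time. They are continued in time in section 4. Section 5 completes the proof and treats four special cases. Conclusions are given in section 6.

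\section{Wronskian transformations and the interaction theorem}

Put $s=-y$, $z=(x,s)$, $|z|=\max(|x|,|s|)$, $\partial=\partial_x$ and $\nabla=(\partial_x,\partial_y)$. Let $Q_r(z)$ be the square $|z'-z|\le r$, and let $Q_r=Q_r(0)$. All functions are real. The time $t$ runs over an interval $I\ni0$, which may be $\R$. Estimates for $|z|\to\infty$ are uniform on compact subsets of $I$.

Let $\cS$ be the algebra of functions on $\R^2\times I$ whose $z$-derivatives of all orders $\ge0$ are continuous and are $O(|z|^\varepsilon)$ for every $\varepsilon>0$. A solution of \eqref{mkp} is called \emph{regular} if $u,w\in\cS$.

A \emph{background} consists of $u,w,c,d\in\cS$, with $u_y=w_x$, such that the operators
\begin{equation}\label{LB}
L=\partial^2+2u\partial+c,\qquad B=\partial^3+3u\partial^2+b\partial+d,\qquad b=\tfrac32(u_x+u^2-w+c)
\end{equation}
satisfy
\begin{equation}\label{zc}
L_t-B_s+[L,B]=0 .
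\end{equation}
In particular $u_t,c_t\in\cS$. With $P=\partial_s-L$, condition \eqref{zc} reads $P_t=BP-PB$. It is the compatibility condition of
\begin{equation}\label{lax}
P\phi=0,\qquad \phi_t=B\phi .
\end{equation}
For $c=d=0$, equation \eqref{zc} is exactly \eqref{mkp}. For $u=w=0$ and $d=\frac34(c_x+r)$, it is the KP equation
\begin{equation}\label{kp}
4c_t=c_{xxx}+6cc_x+3r_s,\qquad r_x=c_s .
\end{equation}
Thus both mKP waves and KP waves can serve as backgrounds.

At fixed $t$, define $\theta$ by $\theta_x=u$, $\theta_s=-w$, $\theta(0)=0$. Then $P\phi=0$ is equivalent to
\begin{equation}\label{heat}
\psi_s=\psi_{xx}+q\psi,\qquad \psi=e^\theta\phi,\qquad q=c-w-u_x-u^2 .
\end{equation}

We recall the Darboux transformation \cite{darb} in this gauge. Let $f_1,\dots,f_{n+1}$ solve \eqref{lax}, and suppose that the $x$-Wronskians
\begin{equation}\label{tau}
\tau=\Wr(f_1,\dots,f_n),\qquad \tau'=\Wr(f_1,\dots,f_{n+1})
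\end{equation}
do not vanish ($\tau=1$ if $n=0$). Put $Df=\Wr(f_1,\dots,f_n,f)/\tau$. The operators $D_s+DL$ and $D_t+DB$ annihilate $f_1,\dots,f_n$, so they factor as $\hat LD$ and $\hat BD$. Hence $(\hat L,\hat B)$ satisfies \eqref{zc}, and $D$ maps solutions of \eqref{lax} to solutions for the new pair. Comparing the three leading coefficients shows that the new pair has the form \eqref{LB}, with the same $u,w$ and with
\[
\hat c=c+2nu_x+2(\log|\tau|)_{xx}.
\]
If $n=1$ and $f_{1x}/f_1\in\cS$, it is again a background, since its coefficients are differential polynomials in $f_{1x}/f_1$ and the old coefficients.

Now conjugate $\partial_s-\hat L$ and $\partial_t-\hat B$ by their common solution $F=\tau'/\tau$, and put $v=F_x/F$. The terms of order zero disappear and $u$ becomes $u+v$. The coefficient $\hat b$ becomes
\[
\hat b+6uv+3F_{xx}/F=\tfrac32\bigl((u+v)_x+(u+v)^2-w-F_y/F\bigr),
\]
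where we used $\hat c=-F_y/F-F_{xx}/F-2uv$. Therefore
\begin{equation}\label{new}
(\tilde u,\tilde w)=(u,w)+\nabla\log|\tau'/\tau|
\end{equation}
solves the mKP equation.

Our statistical hypothesis concerns only the initial values. Let $\PP$ be a probability law for smooth triples $(u,w,c)$ on $\R^2$ with $u_y=w_x$. We assume that $\PP$ is invariant and ergodic under translations of the plane, and that $u,w,c$ and each of their derivatives are bounded by deterministic constants. No mixing or smallness is assumed. Write $\E$ for expectation, and set
\[
q_+=\operatorname{ess\,sup}q,\qquad V=q_+-\E q .
\]
A matrix is called \emph{admissible} if it has full row rank and all its nonzero maximal minors $\Delta_J$ have the same sign. This means that it represents a point of the totally nonnegative Grassmannian.

\medskip
\noindent{\bf Interaction theorem.} {\it There is a convex function $\ell:\R\to\R$, depending only on $\PP$, with the following properties. Let $\Sigma$ be the set of $p$ such that $\ell$ is affine in no neighbourhood of $p$, together with $p=0$ if $c=0$.

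(i) For all $p$,
\begin{equation}\label{bounds}
0\le \ell(p)-(p+\E u)^2-\E(c-u^2)\le V .
\end{equation}
Every interval disjoint from $\Sigma$ has length at most $2\sqrt V$. The constant $2$ cannot be lowered.

\smallskip
Fix $p_1<\dots<p_m$ in $\Sigma$, and put $\xi_j=p_jx-\ell(p_j)y$ and $\xi_J=\sum_{j\in J}\xi_j$. For $\PP$-almost every initial triple, every background on $\R^2\times I$ with that initial value satisfies (ii)--(iv).

\smallskip
(ii) If, at some time, a positive solution of $P\phi=0$ satisfies $\log\phi=px-\beta y+o(|z|)$ for some real $p$ and $\beta$, then $\beta=\ell(p)$.

(iii) System \eqref{lax} has solutions $\phi_1,\dots,\phi_m$ on $\R^2\times I$ such that, for every nonempty $J\subset\{1,\dots,m\}$ taken in increasing order,
\begin{equation}\label{WJ}
W_J=\Wr(\phi_j:j\in J)>0,\qquad \log W_J=\xi_J+o(|z|),\qquad \nabla\log W_J\in\cS^2 .
\end{equation}
If $c=d=0$ and $p_j=0$, then $\phi_j=1$.

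(iv) Let $0\le n<m$. Let $A'=(a_{ij})$ be an $(n+1)\times m$ matrix, let $A$ consist of its first $n$ rows, and let both be admissible. With $f_i=\sum_ja_{ij}\phi_j$, formulas \eqref{tau} and \eqref{new} give a regular solution of the mKP equation on all of $\R^2\times I$. Moreover
\begin{equation}\label{trop}
\log|\tau|=\max_{\Delta_J(A)\ne0}\xi_J+o(|z|),\qquad
\log|\tau'|=\max_{\Delta_J(A')\ne0}\xi_J+o(|z|).
\end{equation}
In a closed sector that meets the lines $\xi_i=\xi_k$ $(i\ne k)$ only at the origin, the two maxima are attained at unique sets $J$ and $J\cup\{j\}$. In this sector, for some $\gamma>0$,
\begin{equation}\label{sector}
(\tilde u,\tilde w)=(u,w)+\nabla\log\bigl(W_{J\cup\{j\}}/W_J\bigr)+O(e^{-\gamma|z|}).
\end{equation}}

The main term of \eqref{sector} is itself a regular mKP wave. By \eqref{WJ}, its first component minus $u$ has $x$-average $p_j$. A ray across which $j$ changes is therefore a kink, and a ray across which only $J$ changes is a line soliton. The directions of the rays are deterministic and do not depend on $t$.

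\section{Dispersion relation and wave functions at the initial time}

In this section $t=0$, and $M$ bounds $|u|$ and $|c|$. We use the maximum principle, interior estimates and Harnack's inequality for uniformly parabolic equations with bounded coefficients \cite{lieb}. If $\phi\ge0$ solves such an equation for $s>s_0$, a chain of Harnack inequalities gives
\begin{equation}\label{harn}
\phi(x,s)\le e^{C(s'-s)}\phi(x',s')\qquad\text{for } s\ge s_0+1,\quad s'-s\ge\max(1,|x'-x|).
\end{equation}
The same holds in any space dimension and for cones of any fixed aperture, with a different $C$.

\subsection{The function $\ell$}

Let $\phi^p=e^{h^p}$ solve $P\phi=0$ for $s>0$, with $\phi^p(x,0)=e^{px}$ and with $e^{-px}\phi^p$ bounded on strips. The maximum principle gives
\begin{equation}\label{hp}
|h^p-px|\le(p^2+2M|p|+M)s .
\end{equation}
Define
\begin{equation}\label{ell}
\ell(p)=\limsup_{S\to\infty}h^p(0,S)/S .
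\end{equation}
A weighted geometric mean of positive solutions is a supersolution. Hence $h^p$ and $\ell(p)$ are convex in $p$.

The value \eqref{ell} is unchanged when the triple is translated. For shifts in $x$ this follows from \eqref{harn}, and for shifts in $s$ from \eqref{hp} and the maximum principle. By ergodicity it is almost surely deterministic for all rational $p$, and then for all $p$ by continuity. We work on this event.

\medskip
\noindent{\bf Lemma 1.} {\it Let $\Phi>0$ satisfy $P\Phi\ge0$ and $\log\Phi=px+\beta s+o(|z|)$ for $s\ge0$. Then $\ell(p)\le\beta$, with equality if $P\Phi=0$.}

\noindent{\it Proof.} Consider the rectangle $|x|\le\Lambda S$, $0\le s\le S$. There is $C_0>0$ with the following property for every fixed $\Lambda\ge1$ and all large $S$. Both $\phi^p$ and $\Phi$ are at most $e^{(|p|+1)\Lambda S+C_0S}$ on the rectangle, and at least $e^{-C_0S}$ at $(0,S)$. With $a=|p|+2$, the function
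\[
Y=2\cosh(ax)\exp\bigl((C_0-\Lambda)S+(a^2+2Ma+M)s\bigr)
\]
is a supersolution that dominates both on the lateral sides. Fix $\Lambda$ so large that $Y(0,S)\le e^{-2C_0S}$ for large $S$.

Given $\varepsilon>0$, we have $|\log(\Phi/\phi^p)|\le\varepsilon S$ on the bottom for large $S$. So $\phi^p\le e^{\varepsilon S}\Phi+Y$. If $P\Phi=0$, then also $\Phi\le e^{\varepsilon S}\phi^p+Y$. Evaluate at $(0,S)$, and let $S\to\infty$ and $\varepsilon\to0$. \done

\medskip
\noindent{\bf Lemma 2.} {\it Let $G$ be a random continuous function on $\R^2$ with stationary integrable increments, and let $e^G$ satisfy \eqref{harn} on the whole plane. Then almost surely $G=ax+\beta s+o(|z|)$. Here $a,\beta$ are translation invariant random variables, with $\E a=\E[G(1,0)-G(0)]$ and $\E\beta=\E[G(0,1)-G(0)]$.}

\noindent{\it Proof.} For $\zeta\in\mathbb{Q}^2$, Birkhoff's theorem gives $(G(k\zeta)-G(0))/k\to g(\zeta)$ almost surely and in $L^1$. Moving the base point changes the numerator by a term bounded in $L^1$, so $g(\zeta)$ is translation invariant. Hence the $L^1$ norm of $(G(z+k\zeta)-G(z))/k-g(\zeta)$ does not depend on $z$. Taking $z=k\zeta'$ shows that $g$ is additive, and thus linear on $\mathbb{Q}^2$.

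Fix a rational $\eta>0$. For $|z|\le k$, let $\zeta\in\eta\mathbb{Z}^2$ be nearest to $z/k$, and put $\zeta_\pm=\zeta\pm(0,2\eta)$. For large $k$, \eqref{harn} gives
\[
G(k\zeta_-)-3C\eta k\le G(z)\le G(k\zeta_+)+3C\eta k .
\]
Only finitely many $\zeta_\pm$ occur. Let $k\to\infty$ and then $\eta\to0$. \done

\medskip
We now prove \eqref{bounds}. The field $h^p-px$ is stationary in $x$, and its derivatives are bounded on strips. Hence $\E h^p_x=p$ and $\E h^p_{xx}=0$. For $\mu(s)=\E h^p(0,s)$, the equation for $h^p$ gives
\begin{equation}\label{energy}
\mu'(s)=\E(h^p_x+u)^2+\E(c-u^2)\ge(p+\E u)^2+\E(c-u^2).
\end{equation}
By \eqref{hp} and Fatou's lemma,
\begin{equation}\label{fatou}
\limsup_{S\to\infty}\mu(S)/S\le\ell(p).
\end{equation}
This proves the lower bound.

Lemma 2 and ergodicity give $\theta=x\E u-s\E w+o(|z|)$. With $k=p+\E u$, the function $\exp(-\theta+kx+(k^2+q_+)s)$ is a supersolution by \eqref{heat}. Lemma 1 yields $\ell(p)\le k^2+q_++\E w$. This is the upper bound, because $\E q=\E(c-u^2)-\E w$.

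On an interval disjoint from $\Sigma$, the function $\ell$ is affine. If it is affine on $[p,p']$, then the middle expression in \eqref{bounds} at the midpoint exceeds its mean at the endpoints by $(p'-p)^2/4$. So $p'-p\le2\sqrt V$. Sharpness is shown in Case IV of section 5.

\subsection{Stationary wave functions}

For $|J|=n$, the determinant $\det[\phi^{p_j}(x_i,s)]_{i\le n,\,j\in J}$ is annihilated by $\partial_s-\sum_iL_{x_i}$ in the chamber $x_1<\dots<x_n$. It vanishes on the walls and grows at most exponentially. Its initial value $\det[e^{p_jx_i}]$ is positive. By the maximum principle it is nonnegative for all $s>0$.

Let $\sigma$ be uniform on $[0,S]$ and independent of the triple. Translate the triple by $(0,\sigma)$, which preserves its law, and put
\[
H_j^S(x,s)=h^{p_j}(x,s+\sigma)-h^{p_j}(0,\sigma),\qquad j=1,\dots,m .
\]
For $r\ge1$ and $\sigma\ge3r$, inequality \eqref{harn} and $H_j^S(0)=0$ give
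\[
\sup_{Q_r}|H_j^S|\le h^{p_j}(0,\sigma+2r)-h^{p_j}(0,\sigma-2r)+6Cr .
\]
The integral of the right side over $\sigma$ telescopes. By \eqref{hp},
\begin{equation}\label{tight}
\E\Bigl[\sup_{Q_r}|H_j^S|;\ \sigma\ge3r\Bigr]\le C'r
\end{equation}
uniformly in large $S$. By interior estimates the joint laws are tight in the topology of locally uniform convergence of all derivatives. Along a sequence $S\to\infty$ they converge to the law of a random system $(u,w,c,H_1,\dots,H_m)$ on $\R^2$.

In this limit the triple has law $\PP$. The functions $\phi_j=e^{H_j}$ solve $P\phi_j=0$ on the whole plane, and
\begin{equation}\label{tp}
\det[\phi_j(x_i,s)]_{i\le n,\,j\in J}\ge0\qquad(x_1<\dots<x_n).
\end{equation}
The triple and the increments of the $H_j$ are jointly stationary. Indeed, before the limit a shift in $x$ preserves their law, and a fixed shift in $s$ changes it by $O(1/S)$ in total variation. The increments are integrable by \eqref{tight}. Lemmas 2 and 1 give
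\[
H_j=a_jx+\ell(a_j)s+o(|z|)
\]
for some random variables $a_j$.

We claim that $a_j=p_j$ almost surely. By \eqref{energy} and \eqref{hp}, the variables $\partial H_j^S(0)$ are bounded in $L^2$. Their mean $p_j$ therefore passes to the limit, and $\E a_j=p_j$. Next, $H_j^S(0,1)\ge-C$ when $\sigma\ge1$. Fatou's lemma, telescoping and \eqref{fatou} with $p=p_j$ give
\[
\E\,\ell(a_j)=\E H_j(0,1)\le\limsup_{S\to\infty}\frac1S\int_S^{S+1}\mu(s)\,ds\le\ell(p_j).
\]
So equality holds in Jensen's inequality. Thus $a_j$ lies almost surely in the interval where $\ell$ coincides with a fixed supporting line at $p_j$. If $\ell$ is affine in no neighbourhood of $p_j$, then $p_j$ is an endpoint of that interval, and $\E a_j=p_j$ forces $a_j=p_j$. In the remaining case $c=0$, $p_j=0$, we have $H_j=0$ by construction. Hence
\begin{equation}\label{one}
\log\phi_j=\xi_j+o(|z|).
\end{equation}

\subsection{Positivity and growth of the Wronskians}

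Relations \eqref{tp} and \eqref{one} do not yet exclude zeros or exponentially strong cancellations in $W_J$. Both are ruled out by a Harnack inequality for $W_J$, which we obtain by passing to matrices.

Let $n=|J|$ and $\psi_j=e^\theta\phi_j$. For a Hermitian $n\times n$ matrix $X$ with eigenvalues $x_1,\dots,x_n$, set
\[
\mathcal F(X,s)=\frac{\det[\psi_j(x_i,s)]}{\Pi},\qquad \Pi=\prod_{i<k}(x_k-x_i).
\]
This is a smooth symmetric function of the $x_i$. By Glaeser's theorem \cite{glae} it is a smooth function of their elementary symmetric polynomials, and hence of $X$. On functions of the eigenvalues, the Laplacian for the norm $(\operatorname{Tr}X^2)^{1/2}$ acts as $\Pi^{-1}\sum_i\partial_{x_i}^2\circ\Pi$ \cite{hc}. So \eqref{heat} and \eqref{tp} give
\[
\mathcal F_s=\Delta_X\mathcal F+\Bigl(\sum_iq(x_i,s)\Bigr)\mathcal F,\qquad \mathcal F\ge0 .
\]
This is a heat equation on $\R^{n^2}$ with a bounded potential. On scalar matrices,
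\[
\mathcal F(x\mathbf 1,s)=e^{n\theta(x,s)}\,W_J(x,s)\Big/\prod_{k<n}k!\, .
\]

If $W_J$ vanished at a point, the strong maximum principle would give $\mathcal F=0$ for all smaller $s$. The functions $\phi_j(\cdot,s)$, $j\in J$, would then be linearly dependent. This contradicts \eqref{one}, since the $p_j$ are distinct. So $W_J>0$. Since $\theta$ is Lipschitz, Harnack's inequality for $\mathcal F$ shows that $W_J$ satisfies \eqref{harn}.

The field $g=\log(W_J/\prod_{j\in J}\phi_j)$ is stationary, because $e^g$ is a polynomial in derivatives of the $H_j$. Let $\zeta$ lie in the cone $s\ge\max(1,|x|)$. By \eqref{harn} for $W_J$, the variable $g(\zeta)-g(0)$ has an integrable negative part. Its Birkhoff averages $(g(k\zeta)-g(0))/k$ tend to zero in probability. By the ergodic theorem it is therefore integrable, with mean zero.

Every vector is a difference of two vectors of the cone, so $\log W_J$ has integrable increments. Lemma 2 shows that $\log W_J$ is asymptotically linear. Since $g(k\zeta)/k\to0$ in probability, \eqref{one} identifies the linear part:
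\begin{equation}\label{W0}
W_J>0,\qquad\log W_J=\xi_J+o(|z|)\qquad(t=0).
\end{equation}
These statements hold almost surely for a law whose first marginal is $\PP$. By disintegration, $\PP$-almost every triple possesses a system $\phi_1,\dots,\phi_m$ satisfying \eqref{W0} for all $J$.

\section{Time evolution of the wave functions}

This section is deterministic. The second equation of \eqref{lax} is of third order and has no maximum principle. To carry \eqref{W0} to other times, we need a bound for $B\phi/\phi$ that depends only weakly on the size of the domain.

\medskip
\noindent{\bf Lemma 3.} {\it Fix $t$, an integer $N$, and $K,\rho\ge2$. Suppose that $u,w,c$ and their derivatives up to order $N+2$ are bounded by $K$ on $Q_\rho(z)$. Let $\phi>0$ solve $P\phi=0$ there, with $\operatorname{osc}\log\phi\le K\rho$. Then}
\[
|\partial^k\phi(z)|\le C_N\bigl(K\log(K\rho)\bigr)^k\phi(z),\qquad k\le N .
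\]

\noindent{\it Proof.} Take $z=0$ and pass to \eqref{heat}. Then $|q|\le M_1=3K^2$, and $h=\log\psi$ has oscillation at most $5K\rho$. Normalize $\sup\psi=1$.

Fix $s\in[-1,0]$ and $0<|l|\le\rho/8$, and put $\sigma=|l|/(200K)$. Let $g$ be the free heat evolution, for a time $\sigma$, of $\psi(\cdot,s-\sigma)\mathbf 1_{|x|\le\rho}$. If $\sigma'$ denotes the elapsed time, then $e^{-M_1\sigma'}\psi$ is a subsolution of the free heat equation and $e^{M_1\sigma'}\psi$ is a supersolution. The solution $2\cosh(ax)e^{-a\rho+a^2\sigma'}$, with $a=\rho/(4\sigma)$, is at least $1$ at $x=\pm\rho$. Hence, at time $s$ and for $|x|\le\rho/2$,
\[
e^{-M_1\sigma}\psi-2e^{-\rho^2/(16\sigma)}\le g\le e^{M_1\sigma}\psi+2e^{-\rho^2/(16\sigma)} .
\]
Since $\psi\ge e^{-5K\rho}$ and $\rho^2/(16\sigma)\ge100K\rho$, this gives $|h-\log g|\le M_1\sigma+\log2$.

The function $\log g+x^2/(4\sigma)$ is convex, being the logarithm of a Laplace transform. So for $|x|\le\rho/4$ the increment $\omega(l)=h(x+l,s)-h(x,s)$ satisfies
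\[
\omega(2l)-2\omega(l)\ge-\frac{l^2}{2\sigma}-4M_1\sigma-4\log2\ge-C(K|l|+1).
\]
Apply this to $l,2l,4l,\dots$ until the step exceeds $\rho/8$, and then use the oscillation bound. We obtain
\[
\omega(l)\le C\bigl(1+K|l|\log(\rho/|l|)\bigr).
\]
Put $\delta=1/(8K\log(K\rho))$. Then $h(\cdot,s)$ has oscillation at most $C$ on $|x|\le\delta$.

For $s\in[-\delta^2,0]$, comparison with $\cos(\pi x/2\delta)\exp\bigl(-(\pi^2/4\delta^2+M_1)\sigma'\bigr)$ gives $\min_{|x|\le\delta}\psi(x,s)\le C\psi(0)$. Hence $\phi\le C\phi(0)$ on the box $|x|\le\delta$, $-\delta^2\le s\le0$. After rescaling this box to unit size, the coefficients and their derivatives are bounded by absolute constants. Interior estimates finish the proof. \done

\medskip
Suppose that $\phi>0$, $P\phi=0$ and $\log\phi=O(|z|)$. Lemma 3 with $\rho=2+|z|$, together with the equation, then shows that
\begin{equation}\label{slow}
\text{all $z$-derivatives of $\log\phi$ of positive order are } O(|z|^\varepsilon)\text{ for every }\varepsilon>0 .
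\end{equation}

\noindent{\bf Lemma 4.} {\it Let $\phi_0>0$ solve $P\phi_0=0$ at a time $t_0\in I$, with $\log\phi_0=O(|z|)$. Then \eqref{lax} has exactly one solution on $\R^2\times I$ with $\phi|_{t_0}=\phi_0$ and $|\phi|\le e^{O(|z|)}$. It is positive, $\log(\phi/\phi_0)=O(|z|^{1/4})$, and $\nabla\log\phi\in\cS^2$.}

\noindent{\it Proof.} It suffices to take $t_0=0$ and to work on a compact interval $[0,T]$. Negative times are treated in the same way.

\emph{Uniqueness.} Let $\phi$ have zero initial value, and put $N(r,t)=\sup_{Q_r}|\phi(\cdot,t)|$. Let $R$ be a large fourth power and $\delta=R^{-1/4}$. Interior estimates give $\sup_{Q_r}|B\phi|\le C\delta^{-3}N(r+\delta,t)$ for $r+\delta\le2R$. Integrating in time $k=R^{5/4}$ times, we find
\[
N(R,t)\le\frac{(CTR^{3/4})^k}{k!}\,e^{CR}\le(CeTR^{-1/2})^{k}e^{CR}\longrightarrow0 .
\]

\emph{Existence.} Put $\langle z\rangle=r_0+|z|$ and $\rho(z)=\langle z\rangle^{1/4}$. By Lemma 3 and \eqref{slow} for $\phi_0$, the following holds for all $z$ and $t\in[0,T]$ once $r_0$ is large. If $\chi>0$ solves $P(t)\chi=0$ on $Q_{\rho(z)}(z)$ and $|\log(\chi/\phi_0)|\le\rho(\cdot)$ there, then
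\begin{equation}\label{star}
|\partial^k\chi(z)|\le\langle z\rangle^{1/20}\chi(z),\qquad k\le7 .
\end{equation}
We also require $r_0^{3/20}\ge3T$.

For $R\gg r_0$, let $N=\lfloor R^{3/4}/4\rfloor$, $\kappa=T/N$ and $t_i=i\kappa$. Let $\Omega_i=Q_{R-2iR^{1/4}}$, so that $\Omega_N\supset Q_{R/2}$. Starting from $\chi_0=\phi_0$, we construct positive solutions of $P(t_i)\chi_i=0$ on $\Omega_i$ such that
\begin{equation}\label{ind}
|\log(\chi_i/\phi_0)|\le3t_i\langle z\rangle^{1/10}\le\rho(z).
\end{equation}

Given $\chi_i$, estimate \eqref{star} holds on $\Omega_{i+1}$. Define there
\[
\Phi^0=\chi_i,\qquad\Phi^{k+1}(t)=\chi_i+\int_{t_i}^tB\Phi^k\,dt',\qquad g^k=P(t)\Phi^k .
\]
From $P_t=BP-PB$ we get
\[
\partial_tg^0=P_t\chi_i,\qquad\partial_tg^{k+1}=P_t(\Phi^{k+1}-\Phi^k)+Bg^k,\qquad g^k(t_i)=0 .
\]
Here $P_t=-2u_t\partial-c_t$. Thus $g^2$ is a threefold time integral of operators in $\partial$ of order at most $7$, with coefficients in $\cS$, applied to $\chi_i$. If $r_0$ was chosen large enough, the function $\Phi=\Phi^2(t_{i+1})$ therefore satisfies
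\begin{equation}\label{step}
\frac{|\Phi-\chi_i|}{\kappa},\quad\frac{|\Phi-\Phi^1(t_{i+1})|}{\kappa^2},\quad\frac{|P(t_{i+1})\Phi|}{\kappa^3}\ \le\ \langle z\rangle^{1/10}\chi_i .
\end{equation}
For large $R$ it follows that $\Phi\ge\chi_i/2$ and $|P(t_{i+1})\Phi|\le\eta\Phi$, where $\eta=2\kappa^3(2R)^{1/10}$.

Let $\chi_{i+1}$ solve $P(t_{i+1})\chi_{i+1}=0$ in $\Omega_{i+1}$ and equal $\Phi$ on the parabolic boundary. Comparison with $\Phi e^{\pm\eta(s+R)}$ gives
\begin{equation}\label{corr}
|\log(\chi_{i+1}/\Phi)|\le2R\eta=\kappa\,O(R^{-2/5}).
\end{equation}
By \eqref{step} and \eqref{corr}, $|\log(\chi_{i+1}/\chi_i)|\le3\kappa\langle z\rangle^{1/10}$. This proves \eqref{ind} for $i+1$.

On each compact set, the $\chi_i$ and all their derivatives are bounded independently of $R$, by \eqref{ind} and interior estimates. By \eqref{step} and \eqref{corr}, we have there
\[
\chi_{i+1}-\chi_i=\int_{t_i}^{t_{i+1}}B\chi_i\,dt+o(\kappa),
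\]
uniformly in $i$ as $R\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of the piecewise linear interpolants converges, with all $z$-derivatives, to a solution $\phi$ of \eqref{lax}. Positivity and the bound on $\log(\phi/\phi_0)$ follow from \eqref{ind}. The last assertion follows from \eqref{slow}. \done

\medskip
Part (ii) of the theorem now follows. Lemma 4 carries the given solution to $t=0$ without changing $p$ or $\beta$, and Lemma 1 applies there.

For part (iii), continue each $\phi_j$ of section 3 by Lemma 4. If $c=d=0$ and $p_j=0$, uniqueness gives $\phi_j=1$. Let $J=\{j_1<\dots<j_n\}$, and put
\[
F_k=W_{\{j_1,\dots,j_k\}}\big/W_{\{j_1,\dots,j_{k-1}\}},\qquad W_\emptyset=1 .
\]
Suppose that $F_1,\dots,F_{k-1}$ are positive on $\R^2\times I$, with logarithmic gradients in $\cS^2$. The successive first order Darboux transformations by these functions produce a background, and they map $\phi_{j_k}$ to $F_k$. So $F_k$ solves the linear system of that background, and $|F_k|\le e^{O(|z|)}$.

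At $t=0$ we have $F_k>0$ and $\log F_k=\xi_{j_k}+o(|z|)$ by \eqref{W0}. By the uniqueness in Lemma 4, $F_k$ is the positive solution constructed there. Hence the same properties hold for all $t$, and $\nabla\log F_k\in\cS^2$. Since $W_J=F_1\cdots F_n$, induction proves \eqref{WJ}.

\section{Interaction solutions for the mKP system}

We prove part (iv). The Cauchy--Binet formula gives
\[
\tau=\sum_J\Delta_J(A)W_J,\qquad\tau'=\sum_J\Delta_J(A')W_J .
\]
The terms of each sum have one sign. So $\tau$ and $\tau'$ have no zeros, and \eqref{new} solves \eqref{mkp}. Any $z$-derivative of $\tau$, divided by $\tau$, is a convex combination of the corresponding quotients for the $W_J$. The same is true of $\tau'$. Thus the solution is regular, and \eqref{trop} follows from \eqref{WJ}.

In a sector as in the theorem, the $\xi_j$ have a fixed strict order. List the columns by decreasing $\xi_j$. The unique maximizing set consists of the columns that are not spanned by earlier ones. A column with this property in $A$ also has it in $A'$, so the two sets are of the form $J$ and $J\cup\{j\}$. Every other term, divided by the dominant one, is exponentially small in the sector, and its logarithmic gradient is in $\cS^2$. This gives \eqref{sector}.

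Four special cases follow. The last one proves the sharpness in (i) and so completes the proof of the theorem.

\medskip
{\bf Case I.} \emph{One kink and the CTE form.} Take $m=2$, $n=0$ and $A'=(1,\epsilon)$ with $\epsilon>0$. Put $(u_1,w_1)=(u,w)+\nabla\log\phi_1$ and $\phi=\phi_2/\phi_1$. Then $\phi_x>0$ and $u_1=-(\phi_{xx}+\phi_y)/(2\phi_x)$. With $f=\frac12\log(\epsilon\phi)$, formula \eqref{new} becomes
\[
\tilde u=u_1+\frac{\epsilon\phi_x}{1+\epsilon\phi}=-\frac{f_{xx}+f_y}{2f_x}+f_x\tanh f .
\]
These are the finite residual symmetry transformation and the CTE solution of \cite{ren}. On an mKP background we may take $p_1=0$, so that $u_1=u$ is the given wave.

By \eqref{WJ}, $f$ increases from $-\infty$ to $+\infty$ in $x$. The front $f=0$ is therefore a single curve,
\[
x=\frac{\ell(p_2)-\ell(p_1)}{p_2-p_1}\,y+o(|y|),
\]
and the mean level jumps by $p_2-p_1$ across it. By (i), kinks of arbitrarily large height exist.

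\medskip
{\bf Case II.} \emph{Constant and cnoidal backgrounds.} For the zero background, $\ell(p)=p^2$ and $\phi_j=\exp(p_jx-p_j^2y+p_j^3t)$. The choice $n=0$ gives the regular multi-solitary waves of \cite{ren}.

Now let $u=w=r=0$ and $c=-2\wp(x+\omega')$, with a real half-period $\omega$ and an imaginary half-period $\omega'$. Let $\PP$ be uniform on the translates. The Lam\'e functions
\[
\frac{\sigma_3(x+\alpha)}{\sigma_3(x)}\exp\Bigl(-\zeta(\alpha)x-\wp(\alpha)y+\tfrac12\wp'(\alpha)t\Bigr),\qquad0<\alpha<2\omega,
\]
are positive solutions of \eqref{lax}. So (ii) gives
\[
p=\alpha\zeta(\omega)/\omega-\zeta(\alpha),\qquad\ell(p)=\wp(\alpha).
\]
This function $\ell$ is strictly convex, and the Lam\'e functions satisfy \eqref{WJ}; see Lemmas 2.5 and 2.7 of \cite{han}. Thus $\Sigma=\R$. Case I gives a soliton--cnoidal wave in which $f$ is linear plus periodic, as in \cite{ren}. Taking a unit vector as the last row of $A'$ gives the regular Grassmannian solutions of \cite{han}.

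\medskip
{\bf Case III.} \emph{Quasi-periodic backgrounds.} Let $c|_{t=0}=U(\vartheta+\alpha x+\alpha's)$, where $U$ is any smooth function on a torus $\mathbb{T}^k$. The vector $\alpha$ is Diophantine and $\alpha'$ is arbitrary. Such data need not be periodic, one-dimensional or finite-gap.

Lift \eqref{kp} to the torus. Its linear part is a skew-adjoint Fourier multiplier, so the usual energy estimate
\[
\frac{d}{dt}\|c\|_{H^N}^2\le C_N\|c\|_{C^1}\|c\|_{H^N}^2
\]
holds. Galerkin approximation gives a smooth solution on some interval $I$. The Diophantine condition makes $r=\partial^{-1}c_s$ smooth on the torus. We thus have a background for every phase $\vartheta$, and Haar measure in $\vartheta$ is ergodic. For almost every $\vartheta$, the theorem gives regular mKP webs of every admissible type, on the whole interval on which this smooth background exists.

\medskip
{\bf Case IV.} \emph{A background with forbidden wave numbers.} Take initially $u=w=0$ and $c=q(x)$, with $0\le q\le1$. Let $q$ be built from a stationary renewal process. It alternates between stretches of fixed length $L_0$ where $q=0$ and stretches of independent exponentially distributed length where $q=1$. The transitions are smooth and of fixed shape. Then $V\le1$.

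For $\lambda>1$, the Riccati equation $v'+v^2=\lambda-q$ has stationary solutions $v_\pm$ with $\sqrt{\lambda-1}\le\pm v_\pm\le\sqrt\lambda$. Lemma 1, applied to $\exp(\lambda s+\int_0^xv_\pm)$, gives $\ell(\E v_\pm)=\lambda$. On a stretch $[a,a']$ with $q=0$,
\begin{equation}\label{tanh}
v_+\ge\tanh(x-a),\qquad-v_-\ge\tanh(a'-x).
\end{equation}
Hence $\pm\E v_\pm\ge1-\delta$, where $\delta$ is independent of $\lambda$ and tends to $0$ as $L_0\to\infty$. Letting $\lambda\to1$ and using convexity, we get $\ell\le1$ on $|p|\le1-\delta$.

On the other hand, there are arbitrarily long stretches with $q=1$. Comparison with the Dirichlet ground states of these stretches, together with \eqref{harn}, gives $\ell\ge1$ everywhere. So $\ell=1$ on $|p|\le1-\delta$, and $\Sigma$ has a gap of length at least $(2-2\delta)\sqrt V$. This proves that the constant in (i) is sharp.

In this example the missing wave functions really do not exist. When $q$ is bounded and independent of $s$, every positive solution of \eqref{heat} on the plane is a mixture of solutions $e^{\lambda s}g(x)$ with $g>0$ \cite{kt}. Here the long stretches with $q=1$ force $\lambda\ge1$. Suppose that $\log\phi=px+\beta s+o(|z|)$ with $|p|<1-\delta$. Then $\beta=1$ by Lemma 1, so only $\lambda=1$ occurs. Hence $\phi=e^sg(x)$ with $g''=(1-q)g\ge0$.

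If $g'(0)\ge0$, then $g'/g\ge0$ for $x>0$, and the first bound in \eqref{tanh} holds for $g'/g$ on the stretches in $x>0$. This gives $p\ge1-\delta$. If $g'(0)\le0$, the second bound gives $p\le-1+\delta$ in the same way. Both conclusions contradict the choice of $p$.

\section{Conclusions}

The interaction solutions of the mKP equation, known on constant and cnoidal waves, have been constructed on almost every bounded ergodic background. The parabola $p^2$ and the Lam\'e curve are replaced by one convex function $\ell$, which is the same at all times. Any finite set of its extreme points carries wave functions with positive Wronskians. Totally nonnegative data then give regular webs of solitons and kinks, whose asymptotic directions are the slopes of chords of $\ell$. Unlike a cnoidal wave, a disordered background can forbid an interval of wave numbers. The sharp bound for the length of such an interval is $2\sqrt V$.

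The theorem takes the background solution as given, and it holds for almost every realization. The new solutions are shown to grow more slowly than any power of $|z|$, and their boundedness is not claimed. The asymptotic statements concern $|z|\to\infty$ on bounded time intervals. Finding the mean velocity of a kink as $t\to\infty$, and the fluctuations of its front, is left for further work.

\end{document}
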